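\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\er}{\mathbb R}
\newcommand{\rn}{\mathbb R^N}
\newcommand{\Pu}{\mathcal P}
\DeclareMathOperator{\Tr}{Tr}

\title[A short proof of a Carleson type inequality]{A short proof of the
Carleson type inequality for fully nonlinear elliptic equations with
non-Lipschitz drift term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Carleson type inequality of Avelin and Julin for
non-homogeneous fully nonlinear equations in Lipschitz domains. The proof
examines the solution near one maximum point of an auxiliary function, and the
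only estimate it quotes is the classical weak Harnack inequality for the Pucci
operator without drift. Julin's generalized interior Harnack inequality, on which
the original proof rests, is obtained as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

We consider non-negative viscosity solutions of
\begin{equation}\label{pde}
  F(D^2u,Du,x)=0
\end{equation}
which vanish on a part of the boundary of a domain $\Omega\subset\rn$. Two
conditions are imposed on $F$, for all $x,p\in\rn$. The first is uniform
ellipticity with constants $0<\lambda\le\Lambda$,
\begin{equation}\label{ellipticity}
  \lambda\Tr(Y)\le F(X,p,x)-F(X+Y,p,x)\le\Lambda\Tr(Y),
\end{equation}
where $X$ and $Y\ge0$ are symmetric matrices. The second is a bound on the drift,
\begin{equation}\label{drift}
  |F(0,p,x)|\le\phi(|p|),
\end{equation}
with $\phi$ subject to the conditions (P1)--(P3) of \cite{Ju,AJ}, which are
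listed in Section \ref{secprel}. The model case $\phi(t)=(|\log t|+1)t$ comes from
the $p(x)$-Laplacian.

For a non-negative harmonic function vanishing near a boundary point, the
Carleson estimate \cite{Ca} bounds the supremum near that point by a constant
times the value at an interior reference point. The class of equations
\eqref{pde} is not invariant under multiplication of $u$ by constants, and such a
linear bound fails for it. Avelin and Julin \cite[Theorem 1.1]{AJ} found the sharp
substitute, and our purpose is to give a simpler proof of their theorem.

We keep their conventions. In each ball of radius at most $R_0\le16$ centered on
its boundary, a Lipschitz domain is, after a rotation, the region above the graph
of an $l$-Lipschitz function, and $L=\max\{l,2\}$.

\begin{theorem}\label{mainthm}
Let $\Omega$ be a Lipschitz domain with $0\in\partial\Omega$, let
$0<R\le R_0/4$, and let $A_R\in B_{R/2L}\cap\Omega$ satisfy
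$d(A_R,\partial\Omega)>R/(4L^2)$. If $u\in C(B_{4R}\cap\overline\Omega)$ is a
non-negative solution of \eqref{pde} in $B_{4R}\cap\Omega$ and $u=0$ on
$B_{4R}\cap\partial\Omega$, then
\[
  \int_{u(A_R)}^{M}\frac{dt}{R^2\phi(t/R)+t}\le C,
  \qquad\text{where } M=\sup_{B_{R/2L}\cap\Omega}u .
\]
The constant $C$ depends only on $N,\lambda,\Lambda,\phi$ and $L$.
\end{theorem}

In \cite{AJ} the supremum is taken over $B_{R/C}\cap\Omega$. That statement
follows, since we may assume $C\ge2L$. As in \cite{AJ}, no Osgood condition is
required of $\phi$ at zero or at infinity, and both $\phi(0)>0$ and $u(A_R)=0$ are
allowed.

The proof in \cite{AJ}, which is the only one we know of, follows the scheme of
Caffarelli, Fabes, Mortola and Salsa \cite{CFMS}. It constructs a sequence of
points along which $u$ blows up, and for this it needs three estimates:
\begin{enumerate}[label=(\arabic*)]
\item The generalized interior Harnack inequality, which is the main theorem
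of \cite{Ju}.
\item A boundary H\"older estimate with explicit dependence on $\sup u$. This
uses a reduction to flat domains, the solvability of a Dirichlet problem and an
approximate maximum principle.
\item A bound for the blow-up rate at the boundary. This uses Jones' localization
of NTA-domains and separate iterations below and above a critical value of $u$.
\end{enumerate}
We use none of these. Our one tool is a growth lemma (Lemma \ref{growth}), which
follows in a few lines from the weak Harnack inequality of Krylov and Safonov.

Let us describe the argument after rescaling to unit size, when the integrand
becomes $1/\Phi$ with $\Phi(t)=R\phi(t)+t$ and the reference point is called $A$.
We take a maximum point $z$ of
\[
  H(u)-K\rho .
\]
Here $K$ is a large constant, $\rho$ is a distance from $A$, and $H$ is a primitive
of $1/\Phi$, modified above the level $M$ so that it gains at most $1/\eps$ there.
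The modification keeps $z$ inside the region where we work. Maximality says that
$u$ can hardly exceed $u(z)$ in a small ball around $z$, at whose scale the drift
is negligible. The growth lemma then shows that along a path from $z$ to $A$ the
solution decays at most like a fixed power of the distance. But maximality also
forces it to decay at least like the power $1/\eps$. For small $\eps$ the path must
therefore reach $A$ within a bounded number of scales. Hence $u(z)\le Cu(A)$, and
this gives the theorem.

Several ingredients are borrowed. Deducing a Harnack inequality from growth lemmas
at a maximum point of $(1-|x|)^\beta u$ is the method of Krylov and Safonov
\cite{Sa1}; see also \cite[Section 10]{CS}, and \cite{Sa2} for boundary estimates
by growth lemmas. For linear equations, De Silva and Savin \cite{DS} prove the
Carleson estimate without a boundary H\"older estimate by treating the zero
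extension of $u$ as a subsolution, and we do the same. These arguments rely on the
homogeneity of the equation. The observation that the drift is harmless at height
$t$ on scales below $t/\Phi(t)$ is due to Julin \cite[Sections 2 and 4]{Ju}, and so
in essence is Lemma \ref{philemma}. The exponential substitution in Lemma
\ref{growth} is classical, see e.g.\ \cite{Si}. What we add is the function
$H(u)-K\rho$, which handles the non-homogeneity and the boundary together.

\subsection{Application: the interior Harnack inequality}
The same argument works in the absence of a boundary, and so it also reproves the
theorem of \cite{Ju}.

\begin{corollary}\label{harnack}
Let $u\in C(B(x_0,2r))$, $r\le1$, be a non-negative solution of \eqref{pde}, and
let $m$ and $M$ be its infimum and supremum over $B(x_0,r)$. Then
\[
  \int_m^M\frac{dt}{r^2\phi(t/r)+t}\le C(N,\lambda,\Lambda,\phi).
\]
\end{corollary}

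\subsection{Organization of the paper}
Section \ref{secprel} contains the assumptions on $\phi$, the weak Harnack
inequality and the reduction to unit scale. The growth lemma is proved in Section
\ref{secgrowth}, Theorem \ref{mainthm} in Section \ref{secproof}, and Corollary
\ref{harnack} in Section \ref{secharnack}.

\section{Preliminaries}\label{secprel}

We write $x=(x',x_N)\in\er^{N-1}\times\er$. Balls $B(x,r)$ are open,
$B_r=B(0,r)$, and $kB(x,r)=B(x,kr)$. The Lebesgue measure of a set $E$ is $|E|$.

The function $\phi:[0,\infty)\to[0,\infty)$ is continuous and increasing, and
$\eta(t)=\phi(t)/t$ has the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item On $(0,\infty)$, $\eta$ is locally Lipschitz and $\eta\ge1$. It is
non-increasing on $(0,1)$ and non-decreasing on $[1,\infty)$.
\item $\dfrac{t\eta'(t)}{\eta(t)}\log\eta(t)\to0$ as $t\to\infty$.
\item $\eta(st)\le\Lambda_0\eta(s)\eta(t)$ for some $\Lambda_0$ and all $s,t>0$.
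\end{enumerate}

With the sign convention of \cite{AJ}, the Pucci operators are
\[
  \Pu^+(X)=\sup_{\lambda I\le a\le\Lambda I}\bigl(-\Tr(aX)\bigr),
  \qquad \Pu^-(X)=-\Pu^+(-X).
\]
All differential inequalities are meant in the viscosity sense \cite{CC}. By
\eqref{ellipticity} and \eqref{drift}, a solution of \eqref{pde} satisfies
$\Pu^+(D^2u)\ge-\phi(|Du|)$ and $\Pu^-(D^2u)\le\phi(|Du|)$, and we use nothing else
about the equation.

We quote the classical weak Harnack inequality from \cite[Theorem 4.8(1)]{CC}. It
is written there for cubes, and the usual covering argument gives it for balls.

\begin{theorem}\label{weakharnack}
There are $p_0,C_1>0$, depending only on $N,\lambda,\Lambda$, with the following
property. If $\delta\ge0$ is a constant and $v\in C(B_2)$ satisfies $v\ge0$ and
$\Pu^+(D^2v)\ge-\delta$ in $B_2$, then
\[
  \Bigl(\int_{B_1}v^{p_0}\,dx\Bigr)^{1/p_0}\le C_1\Bigl(\inf_{B_1}v+\delta\Bigr).
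\]
\end{theorem}

\subsection{Reduction argument}\label{secreduction}

\subsubsection*{Reduction to unit scale}
Replace $u$ by $u(Rx)/R$ and $\Omega$ by $\Omega/R$, and put
\[
  A=A_R/R,\qquad \Phi(t)=R\phi(t)+t .
\]
Note that $R\le4$, that $\Phi$ is increasing and that $\Phi(t)\ge t$. In
$B_4\cap\Omega$ we now have
\begin{align}
  \Pu^+(D^2u)&\ge-\Phi(|Du|),\label{super}\\
  \Pu^-(D^2u)&\le\Phi(|Du|).\label{sub}
\end{align}
From here on, \emph{supersolution} refers to \eqref{super} and \emph{subsolution}
to \eqref{sub}. If $u$ is a subsolution and $c$ is a constant, then $c-u$ is a
supersolution.

\subsubsection*{Extension by zero}
Set $u=0$ in $B_4\setminus\Omega$. Then $u$ is a continuous subsolution in all of
$B_4$. Indeed, a test function $\varphi$ touching $u\ge0$ from above at a zero of
$u$ has a local minimum there, so that $\Pu^-(D^2\varphi)\le0$ at that point. After
a change of variable in the integral, Theorem \ref{mainthm} becomes
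\begin{equation}\label{goal}
  \int_{u(A)}^M\frac{dt}{\Phi(t)}\le C,\qquad M=\sup_{B_{1/2L}}u .
\end{equation}

The conditions (P1)--(P3) enter the proof of \eqref{goal} only through the next
lemma.

\begin{lemma}\label{philemma}
For $\eps\in(0,1)$ there are constants $C_\eps=C_\eps(\phi)\ge1$ and
$C_0=C_0(\phi)$, independent of $R\le4$, such that for all $t>0$ and $s\ge1$
\begin{align}
  \Phi(st)&\le C_\eps s^{1+\eps}\Phi(t),\label{phi1}\\
  t\,\Phi(\Phi(t))&\le C_0\Phi(t)^2.\label{phi2}
\end{align}
\end{lemma}

\begin{proof}
Let $k(x)=\log\eta(e^x)\ge0$. By (P1) and (P2) there is $b>0$ such that $kk'\le b$
a.e.\ on $[0,\infty)$. Hence
\[
  k(y)^2\le k(x)^2+2b(y-x)\qquad\text{for }0\le x\le y .
\]
Taking $x=0$ we see that $\eta(s)\le C(\eps,\phi)s^\eps$ for $s\ge1$, and
\eqref{phi1} follows from (P3). Taking $y=x+k(x)$ we get $k(y)\le k(x)+b$, that is,
$\eta(\phi(T))\le e^b\eta(T)$ for $T\ge1$.

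Given $t>0$, let $T=\max\{t,1\}$. Then $t\le\Phi(t)\le5\phi(T)$ and
$\eta(T)\le\eta(t)$. By (P1) the maximum of $\eta$ over an interval is attained at
an endpoint, so
\[
  \eta(\Phi(t))\le\max\{\eta(t),\eta(5\phi(T))\}\le C_0\eta(t),
  \qquad C_0=\max\{1,\Lambda_0\eta(5)e^b\}.
\]
This gives \eqref{phi2}, because
$t\,\Phi(\Phi(t))/\Phi(t)^2=(R\eta(\Phi(t))+1)/(R\eta(t)+1)$.
\end{proof}

\section{A growth estimate}\label{secgrowth}

At height $t$, and on scales small compared with $t/\Phi(t)$, supersolutions obey
the same growth lemma as in the homogeneous case.

\begin{lemma}\label{growth}
For every $\theta\in(0,1)$ there is $\mu=\mu(\theta,N,\lambda,\Lambda,\phi)\in(0,1)$
with the following property. Let $w\in C(B(y,2r))$ be a non-negative supersolution
and let $t>0$. If
\[
  r\,\Phi(t)\le\mu t\qquad\text{and}\qquad |\{w\ge t\}\cap B(y,r)|\ge\theta|B_r|,
\]
then $w>\mu t$ in $B(y,r)$.
\end{lemma}

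\begin{proof}
Write $t/r=s\Phi(t)$, so that $s\ge1/\mu$. Lemma \ref{philemma} with $\eps=1/2$
gives
\[
  \frac{r^2}{t}\,\Phi\Bigl(\frac tr\Bigr)=\frac{t\,\Phi(s\Phi(t))}{s^2\Phi(t)^2}
  \le C_{1/2}C_0\sqrt\mu .
\]
It also gives $\Phi(\xi t/r)\le C_{1/2}(1+\xi^2)\Phi(t/r)$ for all $\xi\ge0$, since
$\Phi$ is increasing. Therefore $\tilde w(x)=w(y+rx)/t$ satisfies
\[
  \Pu^+(D^2\tilde w)\ge-\delta\,(1+|D\tilde w|^2)\quad\text{in }B_2,
  \qquad \delta=C_{1/2}^2C_0\sqrt\mu .
\]
Choose $\mu$ so small that $\delta\le\lambda$ and
$C_1(\mu+\delta)<\frac12(\theta|B_1|)^{1/p_0}$.

Let $v=1-e^{-\tilde w}\ge0$. If $\varphi$ touches $v$ from below at some point, then
$\psi=-\log(1-\varphi)$ touches $\tilde w$ from below there. At that point
$\psi\ge0$ and
\begin{align*}
  \Pu^+(D^2\varphi)&=e^{-\psi}\,\Pu^+(D^2\psi-D\psi\otimes D\psi)\\
  &\ge e^{-\psi}\bigl(\Pu^+(D^2\psi)+\lambda|D\psi|^2\bigr)\ge-\delta .
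\end{align*}
Thus Theorem \ref{weakharnack} applies to $v$. Since $v\ge1/2$ wherever
$\tilde w\ge1$, it yields
$\frac12(\theta|B_1|)^{1/p_0}\le C_1(\inf_{B_1}v+\delta)$. Hence
$\tilde w\ge v>\mu$ in $B_1$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{secproof}

\subsubsection*{Reduction}
By Section \ref{secreduction} we have to prove \eqref{goal}, and we may assume that
$M>u(A)$. After a rotation, $\Omega\cap B_4=\{h>0\}\cap B_4$, where
$h(x)=x_N-g(x')$, the function $g$ is $L$-Lipschitz and $g(0)=0$. Then $h$ is
$(L+1)$-Lipschitz, $h(A)\ge d(A,\partial\Omega)>1/(4L^2)$, and
\begin{equation}\label{dist}
  |x-y|\le(L+1)|x'-y'|+|h(x)-h(y)|\qquad\text{for all }x,y\in\rn .
\end{equation}
We measure the distance from $A$ by
\[
  \rho(x)=(L+1)|x'-A'|+|h(x)-h(A)| .
\]
This function is $3L$-Lipschitz, so $\rho\le3$ in $B_{1/2L}$. Since
$|x|<\rho(x)+1/4$ by \eqref{dist}, the set $E=\{\rho\le7/2\}$ is a compact subset
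of $B_4$.

\subsubsection*{Setup}
Put
\[
  \kappa=\frac1{100L^3},\qquad q=1+\frac\kappa2,\qquad
  \theta=\frac12\Bigl(\frac\kappa2\Bigr)^N,
\]
and let $\mu$ be given by Lemma \ref{growth}. Fix $\eps\in(0,1)$ so small that
$q\mu^\eps>1$. Then fix an integer $n\ge1$ and a number $K$ with
\begin{equation}\label{constants}
  (q\mu^\eps)^n>\frac{108\,L\,C_\eps}{\eps\mu},\qquad
  K=\max\Bigl\{\frac4\eps,\ \frac{q^n}{\mu^n}\Bigr\}.
\end{equation}
All these numbers depend only on $N,\lambda,\Lambda,\phi$ and $L$. Define
\[
  \Psi(\tau)=\max\{\Phi(\tau),\,\tau(\tau/M)^\eps\},\qquad
  H(s)=\int_M^s\frac{d\tau}{\Psi(\tau)} .
\]
The function $\Psi$ is increasing, equals $\Phi$ on $[0,M]$, and satisfies
\eqref{phi1} with the same $\eps$ and $C_\eps$. The function
$H:[0,\infty)\to[-\infty,\infty)$ is continuous and strictly increasing, with
$H(M)=0$ and $H\le1/\eps\le K/4$.

Let $z$ be a maximum point of $H(u)-K\rho$ on $E$, so that
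\begin{equation}\label{max}
  H(u(x))\le H(u(z))+K\bigl(\rho(x)-\rho(z)\bigr)\qquad\text{for all }x\in E.
\end{equation}
Taking the supremum over $x\in B_{1/2L}$ gives $0\le H(u(z))+K(3-\rho(z))$.
Consequently
\begin{equation}\label{zbounds}
  H(u(z))\ge-3K\qquad\text{and}\qquad\rho(z)\le13/4 .
\end{equation}
It is enough to show that
\begin{equation}\label{claim}
  u(z)\le2\mu^{-n}u(A).
\end{equation}
Indeed, since $\Psi(\tau)\ge\tau$, \eqref{claim} implies
$H(u(z))\le H(u(A))+\log(2\mu^{-n})$, and then
\[
  \int_{u(A)}^M\frac{d\tau}{\Phi(\tau)}=-H(u(A))\le3K+\log(2\mu^{-n}).
\]

\subsubsection*{A chain of balls}
Suppose that \eqref{claim} fails. Then $z\ne A$ and $u(z)>0$, and in particular
$h(z)>0$. Set
\[
  t=\frac{u(z)}2,\qquad r=\frac{\mu t}{12LK\,\Psi(3t)},\qquad
  s_j=q^jr\quad(0\le j\le n).
\]
From $\Psi(3t)\ge\Phi(t)\ge t$ and the choice of $K$ we get
\begin{equation}\label{scales}
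  12Lr\le\frac14,\qquad s_n\le1,\qquad 2s_n\Phi(t)\le\mu^{n+1}t .
\end{equation}
By the last inequality, the first hypothesis of Lemma \ref{growth} holds for every
radius at most $2s_n$ and every level in $[\mu^nt,t]$. This covers all uses of the
lemma below.

We join $z$ to $A$ by a segment in the coordinates $(x',h(x))$. More precisely, for
$s\ge0$ let $\gamma(s)$ be the point for which these coordinates equal
\[
  (1-\sigma)\,(z',h(z))+\sigma\,(A',h(A)),\qquad\sigma=\min\{s/\rho(z),1\}.
\]
Then $\gamma(0)=z$, the path $\gamma$ is $1$-Lipschitz by \eqref{dist}, and
\begin{equation}\label{path}
  \rho(\gamma(s))=\rho(z)-s\quad\text{if }s\le\rho(z),\qquad
  \gamma(s)=A\quad\text{if }s\ge\rho(z).
\end{equation}
The balls $B^j=B(\gamma(s_j),\kappa s_j)$, $0\le j\le n$, satisfy
\begin{equation}\label{balls}
  B^0\subset B(z,2r),\qquad B^{j+1}\subset2B^j\quad(j<n),\qquad
  4B^j\subset B_4\cap\Omega .
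\end{equation}
The first inclusion is clear, and the second holds because
$(q-1)+\kappa q\le2\kappa$. For the third, $|\gamma(s_j)|\le7/2$ gives
$4B^j\subset B_4$. Moreover $\sigma\ge s_j/4$ at $s=s_j$, so that
$h(\gamma(s_j))\ge s_j/(16L^2)\ge4\kappa s_j(L+1)$, and hence $h>0$ in $4B^j$.

\subsubsection*{Contradiction argument}
In $B(z,4r)$ we have $\rho\le\rho(z)+12Lr\le7/2$, by \eqref{zbounds} and
\eqref{scales}. So this ball lies in $E$, and \eqref{max} shows that in it
\[
  H(u)\le H(2t)+12LKr=H(2t)+\frac{\mu t}{\Psi(3t)}\le H\bigl((2+\mu)t\bigr).
\]
Thus $w=(2+\mu)t-u$ is a non-negative supersolution in $B(z,4r)$. Since
$w(z)=\mu t$, the conclusion of Lemma \ref{growth} fails for $w$ in $B(z,2r)$. As
$w\ge t$ wherever $u\le t$, it follows that
\[
  |\{u\le t\}\cap B(z,2r)|<\theta|B_{2r}|=\tfrac12|B^0| .
\]
Hence $u>t$ on at least half of $B^0$.

Next we apply Lemma \ref{growth} to $u$ itself, which is a supersolution in each
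ball $4B^j$. Suppose that $j<n$ and that $u>\mu^jt$ on at least half of $B^j$. Since
$\frac12|B^j|\ge\theta|2B^j|$, the lemma gives $u>\mu^{j+1}t$ in $2B^j$, and hence in
all of $B^{j+1}$. After $n$ steps we obtain
\begin{equation}\label{lower}
  u(\gamma(s_n))>\mu^nt .
\end{equation}

Because \eqref{claim} fails, $u(A)<\mu^nt$. So $\gamma(s_n)\ne A$, and
$\rho(\gamma(s_n))=\rho(z)-s_n$ by \eqref{path}. We use \eqref{max} at
$x=\gamma(s_n)$ together with \eqref{lower}, and then \eqref{phi1} for $\Psi$:
\begin{align*}
  \frac{q^n\mu t}{12L\,\Psi(3t)}=Ks_n
  &\le H(2t)-H(\mu^nt)=\int_{\mu^nt}^{2t}\frac{d\tau}{\Psi(\tau)}\\
  &\le\frac{C_\eps}{\Psi(3t)}\int_{\mu^nt}^{\infty}
     \Bigl(\frac{3t}{\tau}\Bigr)^{1+\eps}d\tau
  \le\frac{9\,C_\eps\,t}{\eps\,\mu^{\eps n}\,\Psi(3t)} .
\end{align*}
This says that $(q\mu^\eps)^n\le108LC_\eps/(\eps\mu)$, contrary to
\eqref{constants}. Hence \eqref{claim} holds, and the theorem is proved. \qed

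\section{The interior Harnack inequality}\label{secharnack}

\begin{proof}[Proof of Corollary \ref{harnack}]
In Section \ref{secproof}, the boundary condition and the lower bounds for $h(A)$
and $h(z)$ served only to ensure that $u$ is a subsolution in $B_4$ and a
supersolution in the balls $4B^j\subset B_4$. Both facts are automatic if $u$ solves
the equation in all of $B_4$. In that case the same proof, with $g=0$, $L=2$ and
$A=0$, gives \eqref{goal}.

We apply this around points $y\in B(x_0,r)$, with $R=r/4$. By (P3) we have
$R^2\phi(t/R)\le\Lambda_0\eta(4)\,r^2\phi(t/r)$, and therefore
\[
  \biggl|\int_{u(y)}^{u(x)}\frac{dt}{r^2\phi(t/r)+t}\biggr|\le C
  \qquad\text{for }x,y\in B(x_0,r)\text{ with }|x-y|<r/16 .
\]
Any two points of $B(x_0,r)$ are joined by $32$ such steps. Adding the
corresponding estimates proves the corollary.
\end{proof}

\end{document}
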